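\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\act}[2]{{}^{#1}\!{#2}}
\DeclareMathOperator{\uGal}{\underline{Gal}}
\DeclareMathOperator{\Quot}{Quot}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A direct realisation of reduced ID-Galois groups]{A direct realisation of reduced group schemes in iterative differential Galois theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maurischat proved that every reduced affine algebraic group scheme is a Galois group over each non-constant iterative differential field that is finitely generated over an algebraically closed field of constants. We give a short proof which does not assume the case of the rational function field. We write down the Picard-Vessiot ring as a ring first, and then choose its iterative derivation so that countably many Wronskians are non-zero.
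\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A derivation in characteristic $p$ kills all $p$-th powers. Differential Galois theory in this characteristic therefore works with iterative derivations, which record a whole Taylor expansion. The basic example is the map $f(t)\mapsto f(t+T)$ on $C(t)$. The Galois theory of the corresponding linear equations is due to Matzat and van der Put \cite{MP1}, and was extended to non-reduced group schemes by Maurischat \cite{Ma1}.

The inverse problem is to determine the group schemes that occur over a given base field. We give a new proof of the following answer, obtained by Maurischat in \cite{Ma2}.

\begin{mainthm}[Theorem \ref{thm:main}]
Let $(L,\theta)$ be an iterative differential field of characteristic $p>0$. Suppose that its field of constants $C$ is algebraically closed, and that $L\neq C$ is a finitely generated field extension of $C$. If $G$ is a reduced affine group scheme of finite type over $C$, then some iterative differential module over $(L,\theta)$ has Galois group $G$.
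\end{mainthm}

The proof in \cite{Ma2}, which is the only one we know of, has three parts. It quotes the theorem for $C(t)$ from \cite[Thm.~8.8]{MP2}, where it is obtained through embedding problems (see also \cite{Er,vdP}). It then modifies $\theta$ so that $C(t)$, with its standard iterative derivation, becomes an iterative differential subfield of $L$. Finally, it passes from $C(t)$ to $L$ by realising a high power of $G$ and adapting the Kovacic trick of \cite{BHH}.

We need none of these parts, nor the Galois correspondence. We fix the coordinate ring $R$ of a connected $G$-torsor over $L$. Suitable points $D$ of the identity component of $G$ give iterative derivations $\theta_D$ on $R$. Multiplying $D$ by a point whose entries are $q$-th powers ($q$ a power of $p$) leaves $\theta_D$ unchanged modulo $T^q$, but it can give any prescribed finite $C$-independent family in $R$ a non-zero Wronskian. We do this countably often and pass to the limit. The Wronskians then show directly that $R$ is a Picard-Vessiot ring with group $G$.

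The classical results we quote are listed in Theorem~\ref{thm:classical}, and none of them involves derivations. One is Harbater's realisation of finite groups over $C(t)$. This cannot be avoided, being the case of the Main Theorem where $G$ is finite and $L=C(t)$. It is not used when $G$ is connected.

Several ingredients come from earlier work. Building modules from sequences of matrices over smaller and smaller subfields goes back to \cite{Gi}, and sparse sequences of this kind are used in \cite{MP1}. Treating non-connected groups by a finite supplement and an equivariance condition follows \cite{MP2} and \cite{Hart}. Lemma~\ref{lem:generic} is a variant of the relation between unirational twists and equivariant parametrisations in \cite[Thm.~1.1]{DR}. Our contribution is the limit construction in Proposition~\ref{prop:limit}, based on Proposition~\ref{prop:special}, which handles all groups and all base fields in the same way.

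\section{Notation}

Rings are commutative with $1$, and maps are applied to matrices entry by entry. An {\bf iterative derivation} on a ring $R$ is a ring homomorphism $\theta=\sum_{j\geq0}\theta^{(j)}T^j:R\to R\ps{T}$ such that
\[ \theta^{(0)}=\id \qquad\text{and}\qquad \theta^{(i)}\circ\theta^{(j)}=\tbinom{i+j}{i}\theta^{(i+j)}. \]
We abbreviate ``iterative differential'' to ID. An element $r$ is {\bf constant} if $\theta(r)=r$. An {\bf ID-module} over $R$ is a finitely generated module $M$ with an additive map $\theta_M:M\to M\ps{T}$ that obeys the same two rules and satisfies $\theta_M(rv)=\theta(r)\theta_M(v)$.

From now on, $(L,\theta)$ and $C$ are as in the Main Theorem. The letter $q$ denotes a power of $p$, and $K^q$ is the subfield of $q$-th powers in a field $K$. Note that $C\subseteq L^q$.

\begin{defn}
A {\bf Wronskian} of elements $r_1,\dots,r_m$ of an ID-ring is a determinant $\det\bigl(\theta^{(j_i)}(r_k)\bigr)_{1\leq i,k\leq m}$ with $j_1,\dots,j_m\geq 0$.
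\end{defn}

In a domain with fraction field $F$, some Wronskian of $r_1,\dots,r_m$ is non-zero if and only if the series $\theta(r_1),\dots,\theta(r_m)$ are linearly independent over $F$.

The next lemma is standard; we include its proof.

\begin{lem}\label{lem:K}
Let $K/L$ be a finite Galois extension.
\begin{enumerate}
\item The map $\theta$ extends to an iterative derivation on $K$, which commutes with the Galois group and has constants $C$.
\item Any $C$-linearly independent $a_1,\dots,a_m\in K$ have a non-zero Wronskian.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Hensel's lemma for a primitive element, $\theta$ has exactly one extension to a homomorphism $K\to K\ps{T}$ which is the identity modulo $T$. By uniqueness, it commutes with the Galois group. The iteration rule says that two homomorphisms $K\to K\ps{U,T}$ agree, namely $\sum\theta^{(i)}\theta^{(j)}U^iT^j$ and $\sum\theta^{(j)}(U+T)^j$. They agree on $L$ and modulo $(U,T)$, so they agree by the uniqueness in Hensel's lemma. The conjugates of a constant of $K$ are constant. Thus its minimal polynomial has coefficients in $C$, and it lies in $C$.

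(2) Let $W$ be the space of vectors $b=(b_1,\dots,b_m)$ over $K$ with $\sum_k\theta^{(j)}(a_k)b_k=0$ for all $j$. We must show that $W=0$. Applying $\theta^{(i)}$ to these equations gives
\[ \sum_{l=0}^{i}\tbinom{j+l}{l}\sum_k\theta^{(j+l)}(a_k)\,\theta^{(i-l)}(b_k)=0, \]
so $\theta^{(i)}(W)\subseteq W$ by induction on $i$. If $W\neq0$, take $0\neq b\in W$ with minimal support and with one entry equal to $1$. For $i\geq1$ the vector $\theta^{(i)}(b)$ has smaller support, hence vanishes. So $b$ has entries in $C$, and the equation for $j=0$ contradicts the independence of the $a_k$.
\end{proof}

\subsection*{Picard-Vessiot theory}

We use only the definitions, in the form given in \cite{Ma2}. An ID-ring $R\supseteq L$ is a {\bf Picard-Vessiot ring} for an ID-module $M$ over $L$ if its constants are $C$, its only ideals stable under all $\theta^{(j)}$ are $0$ and $R$, and it is minimal such that $R\otimes_LM$ has a basis of constant elements. The {\bf Galois group} $\uGal(R/L)$ sends a $C$-algebra $\Lambda$, regarded as a ring of constants, to the group of ID-automorphisms of $R\otimes_C\Lambda$ over $L\otimes_C\Lambda$.

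\subsection*{Classical results}

Besides Galois descent and Hilbert's Theorem 90 for $\GL_n$, we use the following.

\begin{thm}\label{thm:classical}\leavevmode
\begin{enumerate}
\item[(a)] {\rm (\cite[Lemme~5.11]{BS}, \cite[Thm.~1.1]{Br})} An affine algebraic group $G$ over $C$ has a finite subgroup $H\subseteq G(C)$ meeting every connected component.
\item[(b)] {\rm (\cite{Har})} Every finite group is the group of a Galois extension of the rational function field $C(x)$.
\item[(c)] {\rm (\cite[Thm.~13.4.2 and Lemma~13.1.1]{FJ})} A finitely generated transcendental extension $F$ of any field is Hilbertian. In particular, every finite Galois group over $F(x)$ is a Galois group over $F$.
\item[(d)] {\rm (Chevalley, Rosenlicht; \cite[Thm.~18.2]{Bo})} A smooth connected affine group over a perfect field $k$ is unirational: it receives a dominant rational map, defined over $k$, from an affine space.
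\end{enumerate}
\end{thm}

\section{Equivariant points}\label{sec:points}

In this section, we show that a connected group has many points over $K^q$, even if a Galois condition is imposed on them.

Let $G\subseteq\GL_n$ be a reduced closed subgroup scheme over $C$ with identity component $N$, and let $H\subseteq G(C)$ be a finite subgroup. Let $K/L$ be a Galois extension with group $H$, and write the action as $a\mapsto\act{h}{a}$. We put $K[N]=K\otimes_CC[N]$, which is a domain.

\begin{defn}
If $H$ acts on a $C$-algebra $B$, a point $D\in N(B)$ is {\bf equivariant} if $\act{h}{D}=h^{-1}Dh$ for all $h\in H$.
\end{defn}

The equivariant points form a subgroup of $N(B)$.

\begin{lem}\label{lem:generic}
For every $q$, there are indeterminates $z=(z_1,\dots,z_e)$, fixed by $H$, and an equivariant point $P\in N(K^q(z))$ such that the map $K[N]\to K(z)$, $s\mapsto s(P)$, is injective.
\end{lem}

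\begin{proof}
Let $H$ permute indeterminates $x=(x_h)_{h\in H}$ by $\act{g}{x_h}=x_{gh}$, and let $\Omega$ be the perfect closure of $C(x)$. Then $k=\Omega^H$ is perfect, and $\Omega/k$ is Galois with group $H$. By Galois descent, $N_\Omega$ has a $k$-form whose points in a $k$-algebra $B$ are the equivariant points of $N(\Omega\otimes_kB)$. This form is unirational by Theorem~\ref{thm:classical}(d). Hence there are indeterminates $y=(y_1,\dots,y_d)$, fixed by $H$, and an equivariant point $P\in N(\Omega(y))$ at which evaluation is injective on $\Omega[N]$.

The entries of $P$ lie in $C(x^{1/p^\nu},y)$ for some $\nu$. The elements $x_h^{1/p^\nu}$ are again indeterminates permuted by $H$, so after renaming them we have $P\in N(C(x,y))$. Tensoring the injection $C[N]\to C(x,y)$ with $K$ shows that evaluation at $P$ embeds $K[N]$ into $K(x,y)$.

It remains to change variables. Let $\alpha_1,\dots,\alpha_r$ be a basis of the extension $K^q/L^q$, which is Galois with group $H$. The matrix $(\act{h}{\alpha_j})_{h,j}$ is invertible, so the equations
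\[ x_h=\sum_{j=1}^r\act{h}{\alpha_j}\,z_j\qquad(h\in H) \]
define new indeterminates $z_1,\dots,z_r$. The group $H$ permutes these equations, and therefore fixes their unique solution. Putting $z_{r+i}=y_i$, we get $K^q(x,y)=K^q(z)$ and $K(x,y)=K(z)$.
\end{proof}

\begin{prop}\label{prop:special}
Let $V\subseteq K[N]$ be a finite-dimensional $C$-subspace. For every $q$, there is an equivariant $E\in N(K^q)$ such that the map $V\to K$, $s\mapsto s(E)$, is injective.
\end{prop}

\begin{proof}
Take $P$ from Lemma~\ref{lem:generic}. Multiplying a common denominator by its conjugates, we find $0\neq b\in L^q[z]$ with $P\in N(K^q[z,b^{-1}])$. For large $l$,
\[ W=Cb+\{\,b^l s(P)\mid s\in V\,\} \]
is a finite-dimensional $C$-subspace of $K[z]$.

We specialise $z$ by Kronecker's substitution. Fix $t\in L\setminus C$; it is transcendental over $C$. The coefficients of the elements of $W$ span a finite-dimensional $C(t)$-subspace of $K$. Choose a basis $(u_j)$ of this space, scaled so that $W\subseteq\bigoplus_j u_j\,C[t,z]$. The polynomials in $C[t,z]$ that occur here have bounded degree. Let $\delta$ be a multiple of $q$ exceeding this bound. The substitution $z_i\mapsto t^{\delta^i}$ sends
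\[ t^{a_0}z_1^{a_1}\cdots z_e^{a_e}\quad\text{to}\quad t^{a_0+a_1\delta+\dots+a_e\delta^e}, \]
and these powers are distinct for distinct tuples with $0\leq a_i<\delta$. So the substitution is injective on $W$.

In particular it does not kill $b$, and it defines a $K$-algebra homomorphism $\pi:K[z,b^{-1}]\to K$. As $t^{\delta^i}\in L^q$, the map $\pi$ commutes with $H$ and sends $K^q[z,b^{-1}]$ into $K^q$. Thus $E=\pi(P)$ is an equivariant point of $N(K^q)$, and $s(E)=\pi(s(P))\neq0$ for $0\neq s\in V$.
\end{proof}

\section{Inverse Galois problem for reduced group schemes}

This section proves the result announced in the introduction.

\begin{thm}\label{thm:main}
Let $(L,\theta)$ be an ID-field of characteristic $p>0$ whose field of constants $C$ is algebraically closed, with $L\neq C$ finitely generated over $C$. For each reduced affine group scheme $G$ of finite type over $C$, there is an ID-module over $(L,\theta)$ with Galois group $G$.
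\end{thm}

We keep the notation of Section~\ref{sec:points}, extend $\theta$ to $K$ by Lemma~\ref{lem:K}, and assume that $G(C)=H\cdot N(C)$. The existence of such $H$ and $K$ is checked at the end.

We begin with the ring. Let
\[ S=K\otimes_CC[G]=K[X,\det(X)^{-1}], \]
where $X\in G(S)$ is the matrix of coordinate functions. Since $G$ is reduced, an element of $S$ is determined by its values on $G(C)$. Extend the action of $H$ from $K$ to $S$ by $\act{h}{X}=h^{-1}X$, and put $R=S^H$. Galois descent gives $K\otimes_LR=S$. By Hilbert's Theorem 90, there is $Z\in\GL_n(K)$ with $\act{h}{Z}=Zh$ for all $h\in H$. The matrix $Y=ZX$ is then $H$-invariant, and
\[ R=L[Y,\det(Y)^{-1}], \]
because the right-hand side lies in $R$ and spans $S$ over $K$.

An element $r\in R$ satisfies $r(hg)=\act{h}{(r(g))}$ for $h\in H$ and $g\in G(C)$. As $G(C)=H\cdot N(C)$, restriction to $N$ is an injection $R\to K[N]$. In particular, $R$ is a domain.

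\begin{lem}\label{lem:thetaD}
Let $D\in N(K)$ be equivariant. Then $A_D=\theta(ZD)(ZD)^{-1}$ lies in $\GL_n(L\ps{T})$, and $\theta$ extends from $L$ to an iterative derivation $\theta_D$ on $R$ with $\theta_D(Y)=A_DY$. Moreover:
\begin{enumerate}
\item $\bigl(\theta_D^{(j)}(r)\bigr)(D)=\theta^{(j)}(r(D))$ for all $r\in R$ and $j\geq0$.
\item If $E\in N(K^q)$ is equivariant, then $A_{DE}\equiv A_D$ and $\theta_{DE}\equiv\theta_D$ modulo $T^q$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\act{h}{(ZD)}=ZDh$ with $h$ constant, so $A_D$ is $H$-invariant. Transport the iterative derivation $\theta\otimes\id$ on $S$ along the $K$-automorphism $X\mapsto D^{-1}X$. The result $\theta_D$ extends $\theta$ on $K$ and makes $D^{-1}X$ constant. From $Y=ZD\cdot D^{-1}X$ we get $\theta_D(Y)=A_DY$, and so $\theta_D$ restricts to $R$.

Evaluation at $D$ is the identity on $K$ and sends the constant matrix $D^{-1}X$ to $1$. It is therefore an ID-homomorphism $(S,\theta_D)\to(K,\theta)$, which gives (1). For (2), we have $\theta(a^q)=\theta(a)^q\equiv a^q \pmod{T^q}$ for $a\in K$. Hence
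\[ A_{DE}=\theta(ZD)\,\theta(E)E^{-1}\,(ZD)^{-1}\equiv A_D \pmod{T^q}. \]
Thus $\theta_{DE}$ and $\theta_D$ agree modulo $T^q$ on generators of $R$.
\end{proof}

The iterative derivation we want is a limit of the $\theta_D$.

\begin{prop}\label{prop:limit}
There is an iterative derivation $\vartheta$ on $R$, extending $\theta$ on $L$, such that
\begin{enumerate}
\item[(i)] $\vartheta(Y)=AY$ for some $A\in\GL_n(L\ps{T})$, and
\item[(ii)] every finite $C$-linearly independent family in $R$ has a non-zero Wronskian.
\end{enumerate}
\end{prop}

\begin{proof}
Let $B\subseteq R$ be the $C$-algebra generated by the entries of $Y$ and by finitely many field generators of $L/C$. It has the same fraction field $F$ as $R$, and it has a countably infinite $C$-basis $e_1,e_2,\dots$.

Starting from $D_0=1$ and $q_0=1$, we choose equivariant points $D_m\in N(K)$ and powers $q_m$ of $p$ recursively. The functions $g\mapsto e_k(D_{m-1}g)$ for $1\leq k\leq m$ are $C$-linearly independent in $K[N]$, since $R\to K[N]$ is injective and translation by $D_{m-1}$ is an automorphism of $K[N]$. Apply Proposition~\ref{prop:special} to their span. We obtain an equivariant $E\in N(K^{q_{m-1}})$ such that, with $D_m=D_{m-1}E$, the values $e_1(D_m),\dots,e_m(D_m)$ are $C$-linearly independent in $K$. By Lemma~\ref{lem:K}(2), these values have a non-zero Wronskian, say with orders $j_1,\dots,j_m$. By Lemma~\ref{lem:thetaD}(1), it is the value at $D_m$ of
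\[ w_m=\det\bigl(\theta_{D_m}^{(j_i)}(e_k)\bigr)_{1\leq i,k\leq m}. \]
So $w_m\neq0$. Choose $q_m$ larger than $q_{m-1}$ and than $j_1,\dots,j_m$.

By Lemma~\ref{lem:thetaD}(2), the sequences $\theta_{D_m}$ and $A_{D_m}$ have limits $\vartheta$ and $A$, with $\vartheta\equiv\theta_{D_m}$ and $A\equiv A_{D_m}$ modulo $T^{q_m}$ for all $m$. Each axiom of an iterative derivation can be checked on finitely many coefficients at a time. Hence $\vartheta$ is an iterative derivation extending $\theta$, and (i) holds.

By the choice of $q_m$, the element $w_m$ is also a Wronskian of $e_1,\dots,e_m$ for $\vartheta$. So the series $\vartheta(e_1),\vartheta(e_2),\dots$ are linearly independent over $F$. Being $C$-linear, $\vartheta$ therefore maps every $C$-independent family in $B$ to an $F$-independent family. Now let $r_1,\dots,r_m\in R$ be $C$-independent, and choose $0\neq b\in B$ with all $br_k\in B$. The series $\vartheta(b)\vartheta(r_k)$ are $F$-independent, and hence so are the $\vartheta(r_k)$. This proves (ii).
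\end{proof}

\begin{prop}\label{prop:PV}
With $\vartheta$ as in Proposition~\ref{prop:limit}, $(R,\vartheta)$ is a Picard-Vessiot ring for an ID-module over $(L,\theta)$, and $\uGal(R/L)\cong G$.
\end{prop}

\begin{proof}
\emph{Constants.} If $r\in R\setminus C$, then $1,r$ have a non-zero Wronskian by (ii), so $r$ is not constant. Thus $R$ has constants $C$. Consequently $R\otimes_C\Lambda$ has constants $\Lambda$ for every $C$-algebra $\Lambda$, as one sees by using a $C$-basis of $\Lambda$.

\emph{The module.} Let $M=L^{\oplus n}$ and $\theta_M(v)=A^{-1}\theta(v)$. On $R\otimes_LM=R^{\oplus n}$ this map becomes $v\mapsto Y\vartheta(Y^{-1}v)$. It is therefore iterative, and the columns of $Y$ form a basis of constant elements. Suppose that $R'\otimes_LM$ also has such a basis, for an ID-ring $L\subseteq R'\subseteq R$, and let $Y'\in\GL_n(R')$ be its matrix. Then $\vartheta(Y')=AY'$, so $Y^{-1}Y'$ is constant and lies in $\GL_n(C)$. Hence $Y\in\GL_n(R')$, and $R'=R$.

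\emph{Automorphisms.} For $g\in G(\Lambda)$, let $\rho_g$ be the automorphism $X\mapsto Xg$ of $S\otimes_C\Lambda$ over $K\otimes_C\Lambda$. It sends $Y$ to $Yg$, so by (i) it restricts to an ID-automorphism of $R\otimes_C\Lambda$. This gives an injective homomorphism from $G(\Lambda)$ to the group of ID-automorphisms over $L\otimes_C\Lambda$, natural in $\Lambda$.

Conversely, let $\sigma$ be such an ID-automorphism. By (i), $g=Y^{-1}\sigma(Y)$ is constant, so $g\in\GL_n(\Lambda)$. The $K$-linear extension of $\sigma$ to $S\otimes_C\Lambda$ sends $X$ to $Xg$. Composing it with evaluation at $1\in G(C)$ gives a homomorphism $C[G]\to K\otimes_C\Lambda$ with $X\mapsto g$. So $g$ satisfies the equations of $G$. Thus $g\in G(\Lambda)$ and $\sigma=\rho_g$.

\emph{Simplicity.} Let $I\subseteq R$ be an ideal stable under all $\vartheta^{(j)}$, and let $0\neq r\in I$. As a representation of $G$, the ring $S$ is a direct sum of copies of $C[G]$. So the elements $\rho_g(r)$, $g\in G(C)$, span a finite-dimensional rational representation $V\subseteq R$ over $C$. Let $\chi\in C[G]^\times$ be its determinant character. By (ii), a basis $r_1=r,r_2,\dots,r_m$ of $V$ has a Wronskian $w\neq0$. Expansion along the first column shows that $w\in I$.

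Since $\rho_g$ commutes with $\vartheta$, we have $\rho_g(w)=\chi(g)w$. Evaluating at $1$ gives $w(g)=\chi(g)w(1)$ for all $g\in G(C)$. Hence $w=w(1)\chi$ with $w(1)\in K^\times$, and $w$ is a unit of $S$. Its inverse is $H$-invariant, so $w$ is a unit of $R$, and $I=R$.
\end{proof}

Only the choice of $H$ and $K$ remains.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Embed $G$ as a closed subgroup of some $\GL_n$, and choose $H$ by Theorem~\ref{thm:classical}(a). By Theorem~\ref{thm:classical}(b), there is a Galois extension $F_0/C(x)$ with group $H$. As $C$ is algebraically closed, $F_0\otimes_CL$ is a domain, and its fraction field is Galois over $L(x)$ with group $H$. Since $L\neq C$ is transcendental over $C$, Theorem~\ref{thm:classical}(c) yields a Galois extension $K/L$ with group $H$. Propositions~\ref{prop:limit} and~\ref{prop:PV} now give the required ID-module.
\end{proof}

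\begin{rem}
Finite generation of $L$ was used twice: to find $K$, and to make the dimension of $B$ countable. For connected $G$ one can take $H=1$ and $K=L$. So the same proof realises every connected reduced affine algebraic group scheme over any ID-field $L\neq C$ of characteristic $p$ that is countably generated over its algebraically closed field of constants $C$.
\end{rem}

\end{document}
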